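# Second-order Bismut formulae and a sharp Hessian estimate for Neumann semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Bismut formula for every second-order derivative of the Neumann semigroup on a manifold with boundary. It holds up to the boundary, needs no curvature or convexity assumption, and has an Itô integral as its weight. It extends the formula for $LP_tf$ of Cheng, Thalmaier and Wang, and replaces their Hessian formula, which we show fails on an interval. We also prove a local Hessian estimate that involves no derivative of the curvature tensor and no injectivity radius. Its leading constants and the order of its error term are optimal.

## 1. Introduction and results

### Setting

Let $(M,g)$ be a complete connected Riemannian $d$-manifold with smooth, possibly empty, boundary and inward unit normal $N$. Let $Z$ be a smooth vector field and $L=\Delta+Z$. The reflecting diffusion
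$$dX_t=/\!/_t\circ dB_t+\tfrac12Z\,dt+\tfrac12N\,dl_t,\qquad X_0=x,$$
is assumed non-explosive, and $P_tf(x)=\mathbb Ef(X_t)$. We write $\tau_D$ for the exit time from $D$, and
$$\operatorname{Var}_T(f)=P_Tf^2(x)-(P_Tf(x))^2.$$

Tensors along $X$ are pulled back to $x$ by the parallel transport $/\!/_t$. All tensor norms are Hilbert–Schmidt norms. Our conventions are $\operatorname{Ric}(v,v)=\sum_i\langle R(e_i,v)v,e_i\rangle$ and $\operatorname{Ric}_Zv=\operatorname{Ric}v-\nabla_vZ$.

On $\partial M$, put $Sv=-\nabla_vN$ for tangential $v$, $SN=0$, and $\mathrm{II}=\langle S\cdot,\cdot\rangle$. The connection of $\partial M$ is $\nabla^\partial$, and $P_N$ is the orthogonal projection onto $N$.

### Previous results

Without boundary, second-order Bismut formulae are given in [EL, APT, T, CCT]. The Hessian estimates derived from them require bounds on first derivatives of the Ricci tensor. So do the recent Riemannian maximum-principle estimates of [ZZ]. Schauder theory gives $|\operatorname{Hess}P_Tf|\le C\|f\|_\infty/T$ locally for small $T$, with a non-sharp constant that depends on charts.

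With boundary, the first-order theory is developed in [A, IW, H, W, AL, CL], and Feynman–Kac formulae for mixed boundary conditions in [dL]. To my knowledge, the only second-order formulae are those of Cheng, Thalmaier and Wang [CTW]. All comments on their work refer to the arXiv versions.

* Their Theorem 2.2 represents $LP_Tf$. The weight is a weak subsequential limit of martingales $M^{(h,n)}$, constructed under an additional moment assumption. It is not identified as a stochastic integral, because the multiplicative functional involved is not invertible.
* Their Theorem 3.1 states a formula for $\operatorname{Hess}P_Tf$, with estimates that depend on $\nabla\operatorname{Ric}_Z$. The proof differentiates the boundary condition $NP_tf=0$ in the normal direction. Section 6 gives counterexamples to this formula and to their Corollary 3.8.

### The formula

We transport the pair (Hessian, gradient) as one object. Define three endomorphisms $\mathcal V,\mathcal S,\Pi$ of $\operatorname{Sym}^2TM\oplus TM$.

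On $M$, let $\mathcal V(H,p)=(\mathcal R,\operatorname{Ric}_Z^*p)$, where
$$\begin{aligned}\mathcal R(v,v)={}&2H(\operatorname{Ric}_Zv,v)-2\sum_iH(R(e_i,v)v,e_i)\\&+2(\nabla_v\operatorname{Ric})(v,p)-(\nabla_p\operatorname{Ric})(v,v)-\langle\nabla^2_{v,v}Z+R(Z,v)v,p\rangle .\end{aligned}\tag{1}$$

On $\partial M$, let $\mathcal S(H,p)=(\Theta,Sp)$, where for tangential $v$
$$\begin{aligned}\Theta(v,v)&=2H(Sv,v)-\mathrm{II}(v,v)H(N,N)+\langle(\nabla^\partial_vS)v-R(N,v)v,p\rangle,\\ \Theta(N,v)&=0,\\ \Theta(N,N)&=-\operatorname{tr}_{\partial M}\Theta-\langle Z,N\rangle H(N,N)-\langle SZ+\nabla_NZ,p\rangle .\end{aligned}\tag{2}$$

Also on $\partial M$, let
$$\Pi(A,w)=(N\otimes a+a\otimes N,\ P_Nw-2Sa),\qquad a=(1-P_N)AN.$$
Then $\Pi^2=\Pi$, but $\Pi$ is not orthogonal unless $S=0$.

Fix $T>0$ and a progressive real process $h$ with paths in $L^2[0,T]$. Put $k_t=1+\int_0^th_s\,ds$. For $n\ge1$, let $Y^n=(A^n,w^n)$ and $\xi^n$ solve the linear equations
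$$dY^n=-\tfrac12\mathcal V^*Y^n\,dt-\tfrac12(\mathcal S^*+n\Pi)Y^n\,dl,\qquad Y^n_0=(A_0,w_0),\tag{3}$$
$$d\xi^n=hA^n\,dB-\tfrac12\operatorname{Ric}_Z\xi^n\,dt-\tfrac12(S+nP_N)\xi^n\,dl,\qquad \xi^n_0=0.\tag{4}$$

**Theorem 1.** Let $D\ni x$ be open and relatively compact in $M$; the point $x$ may lie on $\partial M$. Put $\tau=T\wedge\tau_D$. Suppose that $k=0$ on $[\tau,T]$ and that $\int_0^Th^2dt\in L^\alpha(\mathbb P)$ for some $\alpha>1$.

For every $(A_0,w_0)$, the whole sequence $(A^n,w^n,\xi^n)$ converges in probability in $L^2([0,\tau],dt+dl)$ to a progressive process $(A,w,\xi)$. For every bounded measurable $f$,
$$\langle\operatorname{Hess}P_Tf(x),A_0\rangle+\langle\nabla P_Tf(x),w_0\rangle=2\,\mathbb E\Big[f(X_T)\int_0^\tau h_t\langle\xi_t-k_tw_t,dB_t\rangle\Big].\tag{5}$$
The stochastic integral is the limit of its penalized versions in $L^\beta(\mathbb P)$, for every $\beta<\alpha$.

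Such a process $h$ exists for every $D$ (Section 4). The limit processes solve explicit linear fixed-point equations (Section 3).

For the operator $L$ itself, one may use $(\mathrm{id},Z)$ in place of $(A,w)$. Suppose that $\operatorname{Ric}_Z\ge K$ and $\mathrm{II}\ge\sigma$ for continuous functions $K,\sigma$, and put
$$\Lambda_t=\int_0^tK^-(X_s)\,ds+\int_0^t\sigma^-(X_s)\,dl_s.$$
With $A^n=\mathrm{id}$ in (4), the martingales of [CTW] are $M^{(h,n)}=\int h\langle\xi^n,dB\rangle$.

**Theorem 2.** Assume only that $\mathbb E\int_0^Th^2e^{\Lambda}dt<\infty$.

(a) There is a progressive process $\xi$ such that $M^h=\int h\langle\xi,dB\rangle$ satisfies $\mathbb E\sup_{t\le T}|M^{(h,n)}_t-M^h_t|\to0$.

(b) Suppose also that $k_T=0$ and $\mathbb E\int_0^Th^2|Z|^2dt<\infty$. Assume either that $k=0$ on $[T\wedge\tau_D,T]$ for some relatively compact open $D$, or that $\nabla P_t\varphi$ is bounded on $(0,T+1]\times M$ for each $\varphi\in C_c^\infty(M\setminus\partial M)$. Then for every bounded measurable $f$,
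$$LP_Tf(x)=2\,\mathbb E\Big[f(X_T)\int_0^Th_t\langle\xi_t-k_tZ(X_t),dB_t\rangle\Big].\tag{6}$$

Part (a) replaces weak subsequential convergence by strong convergence, identifies the limit, and removes the extra moment assumption. The alternative in (b) is not stated in [CTW]; we use it to remove the localization. The $Z$-term has the opposite sign there. The example $M=\mathbb R$, $Z$ constant, $f(y)=y$ confirms the sign in (6).

### The estimate

We say that **condition $G(x,r)$** holds if, on the ball $B(x,r)$:

* $|R|\le r^{-2}$, $|Z|\le r^{-1}$ and $|\nabla Z|\le r^{-2}$;
* there are a smooth function $\psi$ and a smooth endomorphism field $\bar S$, with $\nabla\psi=N$ and $\bar S=S$ on $\partial M$, such that
$$|\nabla\psi|\le1,\qquad|\nabla^2\psi|\le r^{-1},\qquad|\bar S|\le r^{-1},\qquad|\nabla\bar S|\le r^{-2}.$$

The second item is trivial if the ball misses $\partial M$. In general it follows from bounds on $R$, $\mathrm{II}$, $\nabla^\partial\mathrm{II}$ and the width of a collar (Section 5.4).

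**Theorem 3.** There is a constant $C_d$, depending only on $d$, with the following property. If $G(x,r)$ holds, $0<T\le r^2$, and $f$ is bounded and measurable, then
$$T|\nabla P_Tf|^2(x)+\frac{T^2}{2}|\operatorname{Hess}P_Tf|^2(x)\le\Big(1+C_d\frac{\sqrt T}{r}\Big)\|f\|_\infty^2 .\tag{7}$$
If $Z$ is a gradient, in particular if $Z=0$, then
$$T|\nabla P_Tf|^2(x)+\frac{T^2}{2}|\operatorname{Hess}P_Tf|^2(x)\le\Big(1+C_d\frac{\sqrt T}{r}\Big)\operatorname{Var}_T(f).\tag{8}$$

No bound on $\nabla R$, $\nabla\operatorname{Ric}$, $\nabla^2Z$ or the injectivity radius is used. Section 6 shows that the coefficients $T$ and $T^2/2$ and the order $\sqrt T$ in (8) are optimal. It also shows that the bounds on $|Z|$ and on $\nabla\mathrm{II}$ cannot be dropped from (8). We do not compute $C_d$.

For example, let $M$ be compact and satisfy $G(x,r)$ for all $x$. Let $L\varphi=-\lambda\varphi$ and $N\varphi=0$, with $\lambda\ge2r^{-2}$. Taking $T=2/\lambda$ gives
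$$\|\operatorname{Hess}\varphi\|_\infty\le\Big(\frac{e}{\sqrt2}\lambda+C_d'\frac{\sqrt\lambda}{r}\Big)\|\varphi\|_\infty .$$
The Neumann bound in [CTW2] has leading constant at least $e$, involves $\nabla\operatorname{Ric}$, and was derived from the Hessian formula of [CTW].

## 2. The boundary problem for the Hessian

Put $\square=2\partial_t+\operatorname{tr}\nabla^2+\nabla_Z$. We use three standard facts.

**(F1)** Itô's formula for a smooth time-dependent tensor field $F$ is
$$dF(t,X_t)=\nabla_{dB}F+\tfrac12\square F\,dt+\tfrac12\nabla_NF\,dl.$$

**(F2)** For relatively compact $D$, the variable $l_{T\wedge\tau_D}$ has all exponential moments [W, Lemma 3.1.2].

**(F3)** For bounded measurable $f$, the function $P_tf$ is smooth on $(0,\infty)\times M$ up to the boundary and solves the Neumann heat equation. Also $P_t1_{\partial M}=0$ for $t>0$. By local parabolic estimates, a locally bounded, pointwise convergent sequence of solutions converges locally with all derivatives.

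By (F3), once the weights are known to be integrable, both sides of (5) and of (6) are finite signed measures in $f$ that do not charge $\partial M$. It therefore suffices to prove these formulae for $\varphi\in C_c^\infty(M\setminus\partial M)$, and hence for $f=P_\epsilon\varphi$ with $0<\epsilon<1$.

In Theorem 3 we may likewise replace $f$ by $P_\epsilon f$, since $\operatorname{Var}_T(P_\epsilon f)\le\operatorname{Var}_{T+\epsilon}(f)\to\operatorname{Var}_T(f)$.

So from now on $u(t,\cdot)=P_{T-t}f$ is smooth on $[0,T]\times M$. Write
$$p=\nabla u,\qquad H=\operatorname{Hess}u,\qquad J=(H,p).$$
On $\partial M$, the components $(N,v)$ of a symmetric tensor, with $v$ tangential, are called *mixed*.

**Lemma 4.** We have $\square J=\mathcal VJ$. On $\partial M$, we have $H(N,v)=\langle Sv,p\rangle$ for tangential $v$, and $\nabla_NH-\Theta$ has only mixed components. Moreover, with $\mathcal E=\nabla_NJ-\mathcal SJ$,
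$$\langle J,\Pi Y\rangle=0,\qquad\langle\mathcal E,Y\rangle=\langle\mathcal E,\Pi Y\rangle\qquad\text{for all }Y.\tag{9}$$

*Proof.* Differentiate $\square u=0$ once and twice. The Ricci identities give $\nabla\Delta u=\Delta p-\operatorname{Ric}p$ and
$$\begin{aligned}\nabla^2_{v,v}\Delta u={}&(\Delta H)(v,v)-2H(\operatorname{Ric}v,v)+2\sum_iH(R(e_i,v)v,e_i)\\&-2(\nabla_v\operatorname{Ric})(v,p)+(\nabla_p\operatorname{Ric})(v,v),\\ \nabla^2_{v,v}(Zu)={}&(\nabla_ZH)(v,v)+2H(\nabla_vZ,v)+\langle\nabla^2_{v,v}Z+R(Z,v)v,p\rangle .\end{aligned}$$
Together with $\nabla_v(Zu)=H(Z,v)+\langle\nabla_vZ,p\rangle$, these give $\square J=\mathcal VJ$.

Differentiating $\langle p,N\rangle=0$ tangentially gives $H(N,v)=\langle Sv,p\rangle$. Differentiate again along a geodesic of $\partial M$ with velocity $v$, for which $\nabla_vv=\mathrm{II}(v,v)N$:
$$(\nabla_vH)(N,v)-H(Sv,v)+\mathrm{II}(v,v)H(N,N)=H(v,Sv)+\langle(\nabla_v^\partial S)v,p\rangle .$$
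Since $(\nabla_NH)(v,v)=(\nabla_vH)(N,v)-\langle R(N,v)v,p\rangle$, we obtain $(\nabla_NH)(v,v)=\Theta(v,v)$.

Differentiating $Nu=0$ in time gives
$$0=N(Lu)=\operatorname{tr}\nabla_NH+H(N,Z)+\langle\nabla_NZ,p\rangle,$$
so $(\nabla_NH)(N,N)=\Theta(N,N)$.

Finally, $\nabla_Np-Sp=H(N,N)N$. Thus $\mathcal E$ pairs only with the mixed part of $A$ and the normal part of $w$, and $\Pi$ preserves both. Also $\langle J,\Pi Y\rangle=2H(N,a)-2\langle Sa,p\rangle=0$. ∎

## 3. Strong convergence of penalized equations

The next lemma allows a stochastic forcing term and a non-orthogonal projection. It never inverts a multiplicative functional. Penalization goes back to [A, H], and the use of last exit times to [IW].

Let $\tau\le T\wedge\tau_D$ be a stopping time, with $D$ relatively compact. For $q\ge2$ put $[G]_q=\|(\int_0^\tau|G|^2dt)^{1/2}\|_{L^q(\mathbb P)}$.

**Lemma 5.** Let $a,b,\Pi$ be smooth endomorphism fields of a finite sum of tensor bundles. The fields $b,\Pi$ are given along $\partial M$, and $\Pi^2=\Pi$. Let $G^n,G$ be progressive, with finite norms $[\,\cdot\,]_q$ and $[G^n-G]_q\to0$. Let
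$$dY^n=G^n\,dB+aY^n\,dt+\big(b-\tfrac n2\Pi\big)Y^n\,dl,\qquad Y_0^n=y.$$
Then there is a progressive process $Y$ with the following properties.

1. For every $q'<q$, the variables $\sup_{t\le\tau}(|Y_t^n|+|Y_t|)$ are bounded in $L^{q'}$.
2. In probability, $\int_0^\tau|Y^n-Y|^2(dt+dl)\to0$ and $\int_0^\tau|\Pi Y^n|\,dl\to0$.
3. If $h$ has paths in $L^2[0,T]$, then $\int_0^\tau h^2|Y^n-Y|^2dt\to0$ in probability.

*Proof.* **Step 1: a fixed-point equation.** Extend $\Pi$ smoothly to $M$; the extension need not be a projection. Write $\Pi_t=\Pi(X_t)$. For a triple $(y,G,Y)$, define continuous processes
$$\Phi_t=y+\int_0^t(G\,dB+aY\,ds+bY\,dl),\qquad\zeta_t=\Pi_0y+\int_0^t\big(\Pi\,d\Phi+(d\Pi)Y\big)+[\Pi,\Phi]_t .$$
Both are linear in the triple.

Take the triple $(y,G^n,Y^n)$ and put $F_t=\frac n2\int_0^t\Pi Y^n\,dl$. Then $Y^n=\Phi-F$. Since $\Pi^2=\Pi$ on the support of $dl$, the product rule gives $\Pi Y^n=\zeta-F$. Hence $dF=\frac n2(\zeta-F)\,dl$. Solving this equation,
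$$Y^n=\Phi-\mathcal I_n\zeta,\qquad\Pi Y^n=\zeta-\mathcal I_n\zeta,\qquad(\mathcal I_n\zeta)_t:=\int_0^t\zeta_s\,\tfrac n2e^{-n(l_t-l_s)/2}\,dl_s.\tag{10}$$

Let $t^*=\inf\{s:l_s=l_t\}$ and $(\mathcal I_\infty\zeta)_t=1_{\{l_t>0\}}\zeta_{t^*}$. The measure in (10) lives on $[0,t^*]$ and has mass $1-e^{-nl_t/2}$. Its mass on $[0,s]$ tends to zero for each $s<t^*$. So for every continuous $\zeta$ and every $t$,
$$|(\mathcal I_n\zeta)_t|\le\sup_{s\le t}|\zeta_s|,\qquad(\mathcal I_n\zeta)_t\to(\mathcal I_\infty\zeta)_t.\tag{11}$$
For $n\le\infty$, put $\mathcal T_n(y,G,Y)=\Phi-\mathcal I_n\zeta$.

**Step 2: a contraction estimate uniform in $n$.** Let
$$c_t=t+l_t,\qquad t(s)=\tau\wedge c^{-1}(s),\qquad\Psi_t=\sup_{s\le t}|\Phi_s|+\sup_{s\le t}|\zeta_s|.$$
By (F1), the martingale integrands of $\Phi$ and $\zeta$ are bounded by $C(|G|+|Y|)$. Their drifts are bounded by $C(|G|\,dt+|Y|\,dc)$. For $j=1,2$, Hölder's inequality gives
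$$\Big(\int_0^{t(s)}|Y|^j\,dc\Big)^{q/j}\le C\int_0^{t(s)}e^{s-c_t}|Y_t|^q\,dc_t .$$
The Burkholder–Davis–Gundy (BDG) inequality therefore yields
$$\mathbb E\Psi_{t(s)}^q\le C\big(|y|^q+[G]_q^q\big)+C\,\mathbb E\int_0^{t(s)}e^{s-c_t}|Y_t|^q\,dc_t,$$
with $C$ independent of $s$ and $\tau$.

Put $\|Y\|_\lambda^q=\mathbb E\int_0^\tau e^{-\lambda c_t}|Y_t|^q\,dc_t$. Multiply the last inequality by $e^{-\lambda s}$ and integrate over $s>0$:
$$\|\Psi\|_\lambda^q+\lambda^{-1}\mathbb E\big[e^{-\lambda c_\tau}\Psi_\tau^q\big]\le\frac{C}{\lambda-1}\big(|y|^q+[G]_q^q+\|Y\|_\lambda^q\big).\tag{12}$$
Fix $\lambda>1$ with $C/(\lambda-1)\le2^{-q}$. By (11), for all $n\le\infty$,
$$\|\mathcal T_n(y,G,Y)\|_\lambda\le\tfrac12\big(|y|+[G]_q+\|Y\|_\lambda\big).\tag{13}$$

**Step 3: the limit.** By (13) and linearity, the equation
$$Y=\mathcal T_\infty(y,G,Y)$$
has a unique solution of finite norm. We take the version for which it holds at all times.

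Apply (13) to $Y^n$, first stopping when $|Y^n|$ becomes large. This gives $\|Y^n\|_\lambda\le|y|+[G^n]_q$. Assertion 1 follows from (12), (F2) and Hölder's inequality.

Now let $\zeta$ belong to the triple $(y,G,Y)$. Then
$$Y^n-Y=\mathcal T_n(0,G^n-G,Y^n-Y)-(\mathcal I_n-\mathcal I_\infty)\zeta .$$
The last term tends to zero in $\|\cdot\|_\lambda$, by (11), (12) and dominated convergence. So (13) gives $\|Y^n-Y\|_\lambda\to0$.

In the same way, (10) gives $\Pi Y^n\to\zeta-\mathcal I_\infty\zeta$ in $\|\cdot\|_\lambda$. This limit vanishes $dl$-almost everywhere, because $l_t>0$ and $t^*=t$ for $dl$-almost every $t$. This proves assertion 2.

For assertion 3, split the integral according to whether $|h|\le j$ or $|h|>j$. Use assertion 2 on the first part and assertion 1 on the second, and let $j\to\infty$. ∎

## 4. Proofs of the formulae

### Proof of Theorem 1

Apply Lemma 5 to (3), with $G^n=0$ and any $q$. This gives $(A,w)$, and $\sup_{t\le\tau}|Y^n_t|$ is bounded in every $L^q$.

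By assertion 3 and uniform integrability, $[hA^n-hA]_q\to0$ for $2\le q<2\alpha$. So Lemma 5 applies to (4), with projection $P_N$. It gives $\xi$, and $\sup_{t\le\tau}|\xi^n_t|$ is bounded in $L^q$ for all $q<2\alpha$. Also $\sup|k|\in L^{2\alpha}$.

Put
$$\Xi^n_t=2\int_0^th\langle\xi^n-kw^n,dB\rangle,$$
and define $\Xi$ in the same way from $\xi$ and $w$. The square root of the quadratic variation of $\Xi^n-\Xi$ at time $\tau$ tends to zero in probability. It is bounded in $L^\beta$ for every $\beta<\alpha$. By BDG, $\sup_{t\le\tau}|\Xi^n_t-\Xi_t|\to0$ in each such $L^\beta$.

Write $\simeq$ for equality modulo differentials of local martingales. By (F1) and Lemma 4,
$$\begin{aligned}d\langle J,Y^n\rangle&\simeq\tfrac12\langle\mathcal E,\Pi Y^n\rangle\,dl,\\ d\langle p,\xi^n\rangle&\simeq h\langle H,A^n\rangle\,dt+\tfrac12H(N,N)\langle N,\xi^n\rangle\,dl,\\ d(u\,\Xi^n)&\simeq2h\langle p,\xi^n-kw^n\rangle\,dt .\end{aligned}$$
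Define
$$U^n=k^2\langle J,Y^n\rangle-2k\langle p,\xi^n\rangle+u\,\Xi^n .$$
Since $dk=h\,dt$, all the $dt$-terms cancel, and
$$dU^n\simeq\Big(\tfrac12k^2\langle\mathcal E,\Pi Y^n\rangle-kH(N,N)\langle N,\xi^n\rangle\Big)dl.\tag{14}$$

The derivatives of $u$ are bounded on $[0,T]\times D$. So on $[0,\tau]$, both $\sup|U^n|$ and the total variation of the right side of (14) are bounded in $L^\beta$ for some $\beta>1$. The local martingale in (14) is therefore a martingale. By assertion 2 of Lemma 5, the integral of the right side tends to zero in probability, hence in $L^1$.

Now $U_0^n$ is the left side of (5), and $k_\tau=0$. Letting $n\to\infty$, the left side of (5) equals $\mathbb E[u(\tau,X_\tau)\Xi_\tau]$. Since $u(\tau,X_\tau)=\mathbb E[f(X_T)\mid\mathcal F_\tau]$, this proves (5). ∎

### Existence of $h$

We use a variant of the construction in [TW]. Choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$, $\chi(x)=1$ and $N\chi=0$. Then $\delta_t=\chi(X_{t\wedge\tau_D})$ is an Itô process with bounded coefficients. Its $\frac13$-Hölder constant $\kappa$ on $[0,T]$ therefore has all moments.

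Put $h_t=-T^{-1}\delta_t^{-4}$ until $k$ reaches zero, and $h_t=0$ afterwards. Suppose that $\delta_t=\epsilon\in(0,\frac12)$ before $k$ vanishes. Then $\delta\le2\epsilon$ on the preceding interval of length $(\epsilon/\kappa)^3$, so $T\ge(\epsilon/\kappa)^3(2\epsilon)^{-4}$.

Thus $\delta\ge\min\{\frac12,(16T\kappa^3)^{-1}\}$ until $k$ vanishes. Since $|h|\ge1/T$ until then, $k$ vanishes by time $T\wedge\tau_D$. Moreover, $\sup|h|$ has all moments.

### Proof of Theorem 2

Let $D_j$ be a relatively compact open exhaustion of $M$, and put
$$\tau_j=T\wedge\tau_{D_j}\wedge\inf\Big\{t:\int_0^th^2ds\ge j\Big\}.$$
Almost surely, $\tau_j=T$ for large $j$. Lemma 5 applies on each $[0,\tau_j]$, with $G^n=h\,\mathrm{id}$ and every $q$. The limits are consistent, and they define a process $\xi$ with $\int_0^Th^2|\xi^n-\xi|^2dt\to0$ in probability.

(a) Itô's formula gives
$$d\big(e^{-\Lambda}|\xi^n|^2\big)\le2e^{-\Lambda}h\langle\xi^n,dB\rangle+(\dim M)\,h^2dt.$$
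Put $\eta_n=\sup_{t\le T}e^{-\Lambda_t/2}|\xi^n_t|$. Apply BDG and Young's inequality on $[0,\tau_j]$, and let $j\to\infty$. This gives $\mathbb E\eta_n^2\le C\,\mathbb E\int_0^Th^2dt$, with $C$ depending only on $d$.

Put $V_t=(\int_t^Th^2e^\Lambda ds)^{1/2}$, so that $V_0\in L^2$. Then
$$\Big(\int_0^Th^2|\xi^n|^2dt\Big)^{1/2}\le\eta_nV_0.$$
The right side is uniformly integrable, being the product of an $L^2$-bounded sequence and a fixed $L^2$ variable. Hence $h\xi^n\to h\xi$ in $L^1(\mathbb P;L^2[0,T])$, and BDG proves (a).

(b) The function $Lu=-2\partial_tu$ solves the same Neumann problem as $u$, so $Lu(t,X_t)$ is a local martingale. It is bounded, because $f=P_\epsilon\varphi$ gives $Lu=P_{T-t+\epsilon}L\varphi$.

Repeat the computation of (14) with $(\mathrm{id},Z)$ in place of $Y^n$. The $\mathcal E$-term is now absent. For fixed $j$, as $n\to\infty$,
$$LP_Tf(x)=\mathbb E\big[(k^2Lu-2k\langle p,\xi^n\rangle)_{\tau_j}\big]+\mathbb E\big[f(X_T)\Xi^n_{\tau_j}\big]+o(1).$$

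Since $k_T=0$, we have $|k_t|\le\sqrt T\,e^{-\Lambda_t/2}V_t$. Under either alternative in (b), $p(t,X_t)$ is bounded wherever $k_t\ne0$. So the first expectation is bounded in absolute value by $C(\|V_{\tau_j}\|_2^2+\|V_{\tau_j}\|_2)$, uniformly in $n$. This tends to zero as $j\to\infty$.

Finally, $(\int_0^Tk^2h^2|Z|^2dt)^{1/2}\in L^1$ by Cauchy–Schwarz. With (a), this gives $\sup|\Xi|\in L^1$ and $\Xi^n_{\tau_j}\to\Xi_{\tau_j}$ in $L^1$. Let $n\to\infty$ and then $j\to\infty$. ∎

## 5. Proof of Theorem 3

We interpolate along the heat flow, as in [BL]. The curvature derivatives in (1) are in divergence form, so they can be moved onto the heat kernel. A Hardy inequality controls the resulting terms.

Rescale so that $r=1$. Constants $c,C$ depend only on $d$. After adding a constant to $\psi$, we have $0\le\psi\le2$ on $B(x,1)$.

For (8), let $Z_0=Z=\nabla V$. For (7), let $V=0$ and $Z_0=0$. Put
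$$L_0=\Delta+Z_0,\qquad\square_0=\square-\nabla_{Z-Z_0},\qquad\mu=e^V\mathrm{vol}.$$
Let $\rho_t$ be the minimal Neumann heat kernel of $\frac12L_0$ with pole $x$, relative to $\mu$. It is smooth and positive, with $2\partial_t\rho=L_0\rho$ and $N\rho=0$. The measures $\nu_t=\rho_t\mu$ have mass at most one and tend to the Dirac mass at $x$ as $t\to0$.

Write $\nu_t^\partial$ for the corresponding boundary measure, $\|\cdot\|$ for the norm of $L^2(\nu_t)$, and $\gamma=|\nabla\log\rho_t|$.

### 5.1 Hardy and trace inequalities

**Lemma 6.** Let $c_0=e^{-4}/4$. For $0<t\le1$ and Lipschitz $\omega$ supported in $B(x,c_0)$,
$$\|\omega\gamma\|\le C\big(\|\nabla\omega\|+t^{-1/2}\|\omega\|\big),\qquad\int_{\partial M}\omega^2d\nu_t^\partial\le C\|\omega\|\big(\|\nabla\omega\|+t^{-1/2}\|\omega\|\big).$$

*Proof.* We first prove a local Li–Yau inequality. The method is that of [LY], with the treatment of non-convex boundaries from [W2].

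*A differential inequality.* Put
$$v=\log\rho,\qquad\dot v=2\partial_tv=L_0v+\gamma^2,\qquad\phi=e^{3\psi},\qquad a_0=2e^6,\qquad W=\phi\gamma^2-a_0\dot v.$$
On $\partial M$ we have $NW=3\phi\gamma^2+2\phi\,\mathrm{II}(\nabla v,\nabla v)\ge0$.

Let $\mathcal A=L_0+2\nabla v\cdot\nabla-2\partial_t$. Then $\mathcal A\dot v=0$, and Bochner's formula gives $\mathcal A\gamma^2=2|\nabla^2v|^2+2\operatorname{Ric}_{Z_0}(\nabla v,\nabla v)$. Hence
$$\mathcal AW\ge2|\nabla^2v|^2-C\big(\gamma|\nabla^2v|+\gamma^2+\gamma^3\big)\ge c(L_0v)^2-C(\gamma^2+\gamma^3).$$
Also $-L_0v=(1-\phi/a_0)\gamma^2+W/a_0\ge\gamma^2/2+W/a_0$. So wherever $W\ge0$,
$$\mathcal AW\ge c(W^2+\gamma^4)-C.\tag{15}$$

*A cut-off.* The metric $g'=e^{-4\psi}g$ on $B(x,1)$ has curvature bounded by $C$. Its second fundamental form $e^{-2\psi}(\mathrm{II}+2g)$ is positive definite. Let $\delta$ be the $g'$-distance from $x$. The set $\{\delta\le2c_0\}$ is compact in $B(x,1)$, and $\delta\le c_0$ on $B(x,c_0)$.

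By strict convexity, a minimizing $g'$-geodesic from $x$ to a point $y\ne x$ of this set meets $\partial M$ only at its endpoints, and transversally. Apply Calabi's trick, with the midpoint as pole, and Laplacian comparison. This gives a smooth upper barrier for $\delta$ at $y$ that satisfies there $|\nabla\delta|\le C$ and $L_0\delta\le C/\delta$. If $y\in\partial M$, it also satisfies $N\delta\le0$.

Let $\eta=e^\psi\vartheta(\delta)^2$, where $\vartheta$ is smooth and nonincreasing, equal to $1$ on $[0,c_0]$ and to $0$ on $[2c_0,\infty)$. Where $\eta>0$, in the sense of lower barriers,
$$|\nabla\eta|^2\le C\eta,\qquad L_0\eta\ge-C,\qquad N\eta\ge\eta\ \text{ on }\partial M .$$

*The maximum principle.* Replace $\rho_t$ by $\rho_{t+\epsilon}$, and let $\epsilon\to0$ at the end. Suppose that $t\eta W$ has a positive maximum over $0\le t\le1$. At that point, replace $\eta$ by its barrier. The point is not on $\partial M$, since there $N(\eta W)>0$. So $\nabla(\eta W)=0$ and $\mathcal A(t\eta W)\le0$. By (15),
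$$0\ge t\eta\big(c(W^2+\gamma^4)-C\big)-CtW-CtW\gamma\sqrt\eta-CW.$$
For any $\epsilon'>0$ we have $W\gamma\sqrt\eta\le\epsilon'\eta(W^2+\gamma^4)+C_{\epsilon'}W$. It follows that $(t\eta W)^2\le C(1+t\eta W)$. Hence $t\eta W\le C$, and
$$\gamma^2\le a_0\,L_0\rho/\rho+C/t\qquad\text{on }(0,1]\times B(x,c_0).$$

*Conclusion.* Multiply by $\omega^2\rho$ and integrate by parts:
$$\|\omega\gamma\|^2\le2a_0\|\nabla\omega\|\,\|\omega\gamma\|+Ct^{-1}\|\omega\|^2.$$
This gives the first inequality. The second follows from the first and
$$\int_{\partial M}\omega^2d\nu_t^\partial=-\int\operatorname{div}_\mu(\omega^2\rho\nabla\psi)\,d\mu\le C\|\omega\|\big(\|\nabla\omega\|+\|\omega\gamma\|+\|\omega\|\big).\qquad∎$$

### 5.2 An energy inequality

Fix a Lipschitz function $\chi$ supported in $B(x,c_0)$, with $0\le\chi\le1$, $\chi(x)=1$ and $|\nabla\chi|\le C$. Put
$$\varepsilon=\tfrac12\sqrt T,\qquad\kappa(t)=\varepsilon^{1/3}t^{-2/3}.$$
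Then $\varepsilon\le\frac12$ and $\int_0^T\kappa\,dt\le C\varepsilon$.

**Lemma 7.** Let $F$ be a smooth time-dependent tensor field, and let $m\ge|F|$ be locally Lipschitz. Suppose that on $B(x,c_0)$
$$\square_0F=a+\operatorname{div}b,\qquad|a|+|\nabla m|\le C(|\nabla F|+m),\qquad|b|\le Cm,$$
and that $\langle F,\nabla_NF\rangle\ge-Cm^2$ on $\partial M\cap B(x,c_0)$. Then for $j\in\{2,4,6\}$ and $0<t\le T$,
$$\frac d{dt}\|\chi^jF\|^2\ge(1-\varepsilon)\|\chi^j\nabla F\|^2-C\kappa\|\chi^jm\|^2-C\varepsilon^{-1}\|\chi^{j-2}m\|^2 .$$

*Proof.* Integration by parts gives
$$\begin{aligned}\frac d{dt}\|\chi^jF\|^2={}&\|\chi^j\nabla F\|^2+\int\chi^{2j}\langle F,\square_0F\rangle\,d\nu_t+\int_{\partial M}\chi^{2j}\langle F,\nabla_NF\rangle\,d\nu_t^\partial\\&+\frac12\int\big\langle\nabla\chi^{2j},\ \nabla|F|^2-|F|^2\nabla\log\rho\big\rangle\,d\nu_t .\end{aligned}$$
Integrate the term containing $\operatorname{div}b$ by parts as well. The sum of all terms after the first is then at least
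$$-C\int\big(\chi^{2j-1}m|\nabla F|+\chi^{2j-1}m^2(1+\gamma)\big)d\nu_t-C\int_{\partial M}\chi^{2j}m^2\,d\nu_t^\partial .$$
By Cauchy–Schwarz and Lemma 6 with $\omega=\chi^jm$, this is at least
$$-C\|\chi^{j-1}m\|\big(\|\chi^j\nabla F\|+\|\chi^{j-1}m\|+t^{-1/2}\|\chi^jm\|\big).$$
The first two products are together at most $\varepsilon\|\chi^j\nabla F\|^2+C\varepsilon^{-1}\|\chi^{j-2}m\|^2$. For the third, use $\|\chi^{j-1}m\|^2\le\|\chi^{j-2}m\|\,\|\chi^jm\|$ to obtain
$$t^{-1/2}\|\chi^{j-1}m\|\,\|\chi^jm\|\le\big(\varepsilon^{-1}\|\chi^{j-2}m\|^2\big)^{1/4}\big(\kappa\|\chi^jm\|^2\big)^{3/4}.$$
Young's inequality finishes the proof. ∎

### 5.3 Completion of the proof

Put
$$\Gamma p=\nabla\psi\otimes\bar Sp+\bar Sp\otimes\nabla\psi,\qquad\hat H=H-\Gamma p.$$
Then $|\Gamma|+|\nabla\Gamma|\le C$. We claim that Lemma 7 applies to each of the pairs
$$(F,m)=(u,\|f\|_\infty),\qquad(p,|p|),\qquad(\hat H,|\hat H|+|p|).$$
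For the first two this is immediate from Lemma 4, with $b=0$.

For the third, note that $|H|\le Cm$. Every term of (1) is either bounded by $Cm$ or is a contraction of $\nabla Q\otimes p$, with $Q=\operatorname{Ric}$ or $Q=\nabla Z$. In the latter case $|Q|\le C$ and
$$\nabla Q\otimes p=\nabla(Q\otimes p)-Q\otimes\nabla p.$$
So such a term equals $\operatorname{div}b+O(|H|)$ with $|b|\le C|p|$. Next,
$$\square(\Gamma p)=\Gamma\operatorname{Ric}_Z^*p+(\nabla_Z\Gamma)p+\sum_i(\nabla_{e_i}\Gamma)He_i+\operatorname{div}\big((\nabla\Gamma)p\big).$$
Hence $\square_0\hat H$ has the required form.

On $\partial M$, the tensor $\hat H$ has no mixed components, by Lemma 4. So $\langle\hat H,\nabla_NH\rangle=\langle\hat H,\Theta\rangle$. By (2), $|\Theta|+|\nabla_N(\Gamma p)|\le Cm$. Thus $\langle\hat H,\nabla_N\hat H\rangle\ge-Cm^2$, which proves the claim.

Define
$$E_0=\|\chi^2u\|^2,\quad E_1=\|\chi^4p\|^2,\quad E_2=\|\chi^6\hat H\|^2,\quad I_0=\|\chi^2p\|^2,\quad I_1=\|\chi^4H\|^2 .$$
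Then $E_1\le I_0$ and $E_2\le(1+\varepsilon)I_1+C\varepsilon^{-1}I_0$. Lemma 7 gives
$$\begin{aligned}E_0'&\ge(1-\varepsilon)I_0-C(\kappa+\varepsilon^{-1})\|f\|_\infty^2,\\ E_1'&\ge(1-\varepsilon)I_1-C\kappa E_1-C\varepsilon^{-1}I_0,\\ E_2'&\ge-C\kappa(E_1+E_2)-C\varepsilon^{-1}(I_0+I_1).\end{aligned}\tag{16}$$

Let $s=T-t\le4\varepsilon^2$. For $0<\theta\le1$, put $E=sE_1+\frac\theta2s^2E_2$. The inequalities above give
$$E'\ge s\big(1-\varepsilon-\theta(1+C_1\varepsilon)\big)I_1-(1+C\varepsilon)I_0-C\kappa E,$$
with $C_1$ and $C$ independent of $\theta$.

Choose $\theta=(1-\varepsilon)/(1+C_1\varepsilon)$. Since $E(T)=0$ and $\int_0^T\kappa\,dt\le C\varepsilon$, Gronwall's lemma yields
$$T|p(0,x)|^2+\tfrac\theta2T^2|\hat H(0,x)|^2=E(0+)\le(1+C\varepsilon)\int_0^TI_0\,dt .$$
Now $\theta^{-1}\le1+C\varepsilon$ and $T^2|H|^2\le(1+\varepsilon)T^2|\hat H|^2+C\varepsilon T|p|^2$. So the left side of (7) and (8) is at most $(1+C\varepsilon)\int_0^TI_0\,dt$.

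Integrating the first line of (16) gives $\int_0^TI_0\,dt\le(1+C\varepsilon)\|f\|_\infty^2$. This proves (7).

If $Z_0=Z$, then $\nu_t$ is the law of $X_t$. Itô's isometry gives
$$\int_0^TI_0\,dt\le\mathbb E\int_0^T|p(t,X_t)|^2dt=\operatorname{Var}_T(f).$$
This proves (8). ∎

### 5.4 A geometric criterion for $G(x,r)$

Suppose that:

* $|R|\le r_0^{-2}$, $|\mathrm{II}|\le r_0^{-1}$ and $|\nabla^\partial\mathrm{II}|\le r_0^{-2}$;
* the normal exponential map is a diffeomorphism from $\partial M\times[0,r_0)$ onto the $r_0$-neighbourhood of $\partial M$;
* $|Z|\le r_0^{-1}$ and $|\nabla Z|\le r_0^{-2}$ on $B(x,r_0)$.

Then $G(x,c_dr_0)$ holds for a constant $c_d>0$ depending only on $d$.

To see this, scale to $r_0=1$. Let $\psi$ be the distance to $\partial M$, and extend $S$ by parallel transport along normal geodesics. Consider a Jacobi field $\mathsf J$ along such a geodesic, with $\mathsf J(0)=v$ tangential and $\mathsf J'(0)=-Sv$. For $\psi<c$ it satisfies $|\mathsf J|\ge|v|/2$ and $|\mathsf J|+|\mathsf J'|\le C|v|$. This bounds $\nabla^2\psi$.

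The equation $\nabla_{\nabla\psi}\nabla_{\mathsf J}\bar S=[R(\nabla\psi,\mathsf J),\bar S]$, whose initial value is bounded by $C|v|$, bounds $\nabla\bar S$. Finally, $B(x,c/2)$ either misses $\partial M$ or lies in $\{\psi<c\}$.

## 6. Counterexamples and sharpness

The estimates extend to the unbounded functions used below by truncation and (F3). In dimension one, write $\bar X_t=B_t-\min_{s\le t}B_s$.

**(a) The Hessian formula of [CTW, Theorem 3.1] fails.** Take $M=D=[0,\pi]$, $Z=0$, $x=0$ and $h=-1/T$. All curvature terms vanish, and that formula reads
$$(P_Tf)''(0)=T^{-2}\,\mathbb E\big[f(X_T)(B_T^2-T)\big].\tag{17}$$
For $f(y)=2-2\cos y$, the left side is $2e^{-T/2}$, which tends to $2$ as $T\to0$.

Both $\bar X_t$ and $\bar X_t-B_t$ have the law of $|B_t|$, so $\mathbb E[\bar X_tB_t]=t/2$. Since $\bar X_T^2-T=2\int_0^T\bar X\,dB$,
$$\mathbb E\big[\bar X_T^2(B_T^2-T)\big]=4\int_0^T\mathbb E[\bar X_tB_t]\,dt=T^2 .$$
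Now $f(y)=y^2+O(y^4)$, and $X=\bar X$ on $[0,T]$ outside an event of probability $O(e^{-c/T})$. So the right side of (17) tends to $1$, not $2$.

For comparison, on the half-line with the same $x$ and $h$, our process is $\xi_t=-\bar X_t/T$. The weight becomes $(\bar X_T^2-T)/T^2$, which agrees with the explicit heat kernel.

**(b) A bound on $|Z|$ is needed.** Take $M=[0,\infty)$, $x=0$ and $Z=z\,\partial_y$ with $z>0$. Let
$$f(y)=y+(e^{-zy}-1)/z.$$
Then $f'(0)=0$, $0\le f'\le1$ and $Lf=z$. Hence
$$P_Tf=f+zT/2,\qquad(P_Tf)''(0)=z,\qquad\operatorname{Var}_T(f)\le T.$$
Here $R$, $\nabla Z$ and $\mathrm{II}$ all vanish, while $z$ is arbitrary. So (8) fails without a bound on $|Z|$.

This example also contradicts [CTW, Corollary 3.8]. Applied to $f-P_Tf(0)$, that corollary would give $z\le2/\sqrt T$.

**(c) The order $\sqrt T$ is optimal.** Take $z=1$ in (b). Then $f'^2=2f-\frac23y^3+O(y^4)$, $\mathbb Ef(X_t)=t/2$, and $\bar X_t\le X_t\le\bar X_t+t/2$. So for small $T$,
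$$\operatorname{Var}_T(f)=\int_0^T\mathbb Ef'(X_t)^2\,dt\le\tfrac12T^2\big(1-c\sqrt T\big).$$
The left side of (8) equals $T^2/2$.

**(d) The leading constants are optimal.** On $\mathbb R^d$ with $Z=0$ and $x=0$, take $f(y)=\langle b,y\rangle+\frac12\langle Ay,y\rangle$ with $A$ symmetric. Then
$$\operatorname{Var}_T(f)=T|b|^2+\tfrac12T^2|A|^2,$$
which is the left side of (8). The same holds at the boundary point $0$ of a half-space, when $f$ is even in the normal variable.

**(e) A bound on $\mathrm{II}$ alone does not suffice.** On the half-plane $\{\zeta=y_1+iy_2:\ y_2\ge0\}$, put
$$\Phi_n=-\frac i{10}\sum_{j=1}^nj^{-2}e^{ij\zeta},\qquad\varphi_n=\operatorname{Re}\Phi_n=\frac1{10}\sum_{j=1}^nj^{-2}e^{-jy_2}\sin jy_1.$$
Use the flat metric $e^{2\varphi_n}|d\zeta|^2$, with $Z=0$.

We have $|\Phi_n|<1/5$. The boundary curvature $e^{-\varphi_n}|\partial_2\varphi_n|$ is bounded uniformly in $n$, because the partial sums of $\sum j^{-1}\sin jy$ are uniformly bounded. A primitive of $e^{\Phi_n}$ is an isometry onto the region above a graph with uniformly bounded slope and curvature. So the collar width is bounded below, uniformly in $n$.

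The function $f=y_1$ is harmonic, with $Nf=0$ and $|\nabla f|\le2$. Thus $P_Tf=f$ and $\operatorname{Var}_T(f)\le4T$. However, at $x=0$,
$$|\operatorname{Hess}P_Tf|\ge|\partial_1\varphi_n(0)|=\frac1{10}\sum_{j=1}^n\frac1j\longrightarrow\infty .$$
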